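# Compactness of non-local unregularized gradient flow lines from energy bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albers, Frauenfelder and Schlenk proved compactness for solutions of a non-local equation $w'=\mathcal V(w)$ under a uniform bound in $C^0(H_1)\cap C^1(H_0)$. We replace this bound by an integral bound with a sharp exponent, for a larger class of vector fields. At the exponent that is critical for Floer's equation, we show that a single-valued action excludes concentration. On closed symplectically aspherical manifolds we obtain $C^\infty_{\rm loc}$-compactness from an energy bound alone, even when the almost complex structure is a non-local operator. This proves the a priori bound for Floer's equation with delay that those authors left open.

## 1. Introduction

Throughout, $H_1\subset H_0$ is a compact inclusion of real Banach spaces, $e(x)=1+\|x\|_1$, and $I$ is a bounded open interval. We write $B_R(s)=[s-R,s+R]$, and a prime denotes $\partial_s$. Positive constants $c,C$ may change from line to line.

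Let $\mathcal M\subset H_1$ be closed and let $\mathcal V:\mathcal M\to H_0$. A *flow line* is a map $w\in C^0(I,H_1)\cap C^1(I,H_0)$ with values in $\mathcal M$ and $w'=\mathcal V(w)$. Flow lines *converge* on an open set if they converge in $C^0(H_1)\cap C^1(H_0)$ on its compact subsets.

### 1.1 Previous results

Albers, Frauenfelder and Schlenk [AFS] work on a scale $H_k$ of weighted $\ell^2$-spaces. Their *unregularized vector fields* satisfy

$$D\mathcal V(x)=\Phi(x)^{-1}\bigl(\mathcal F+\mathcal P(x)\bigr)\Phi(x).\tag{1}$$

Here $\mathcal F:H_1\to H_0$ is a fixed diagonal isometric isomorphism, $\Phi$ is a "moving frame", and $\mathcal P(x)$ is bounded on $H_0$. They prove that flow lines $w_\nu$ have a convergent subsequence in two cases.

* **[AFS, Theorem 2.4].** The $w_\nu$ are bounded in $C^0(I,H_1)\cap C^1(I,H_0)$.
* **[AFS, Theorem 2.5].** The $w_\nu'$ are bounded in $L^2(I,H_0)$ and $\mathcal V$ is *elementary*. This requires $\Phi=1$, a uniform bound on $\mathcal P$, and

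$$\|x\|_1\le C\bigl(\|\mathcal V(x)\|_0+1\bigr).\tag{2}$$

Convergence in these theorems must be read in the local sense above; see the end of §4.

For Floer's equation, the second theorem covers the constant complex structure on $\mathbb C^n$. For non-constant $J$, the first is applied with $H_0=W^{1,2}$ and $H_1=W^{2,2}$, so it assumes much more than bounded energy. In [AFS, Remark 2.6(ii)] the authors pose the problem of deriving this assumption from action bounds, for equations with delay on symplectically aspherical manifolds. Their introduction also calls for almost complex structures that live on the loop space.

To my knowledge these remain the best general results. An earlier theorem for non-local perturbations of the Cauchy–Riemann operator on $\mathbb C^n$ is in the appendix of [FS]. Equations with a local principal part and a non-local Lagrange multiplier are handled by classical bubbling analysis; see [CF] and, recently, [St].

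### 1.2 The abstract results

For $x,y\in\mathcal M$ and a given $m>0$, write

$$v=y-x,\qquad W=\mathcal V(y)-\mathcal V(x),\qquad \rho=e(x)+e(y),\qquad r=\rho^m\|v\|_0 .$$

**Definition.** $\mathcal V$ is *elliptic of weight $m$* if there are a constant $K$ and a continuous function $Q:\mathcal M\times\mathcal M\to\mathbb R$ such that:

* **(E1)** $\mathcal V$ is continuous and $\|\mathcal V(x)\|_0\le Ke(x)$.
* **(E2)** $|Q(x,y)|\le K\|v\|_0\|v\|_1$.
* **(E3)** Any two flow lines $x(s),y(s)$ satisfy $\frac{d}{ds}Q(x,y)\ge\|v\|_1^2-Kr^2$ in the sense of distributions.

No frame, fundamental operator or differentiability of $\mathcal V$ is required.

**Theorem 1.** *Let $\mathcal V$ be elliptic of weight $m$. There is $\hbar>0$ with the following property. If flow lines satisfy $\int_Ie(w_\nu)^m\,ds\le E$, then a subsequence converges to a solution on $I\setminus S$, where $\#S\le E/\hbar$. Along this subsequence,*

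$$\liminf_{\nu\to\infty}\int_Ue(w_\nu)^m\,ds\ge\hbar$$

*for every neighbourhood $U\subset I$ of a point of $S$. In particular, $S=\emptyset$ if the $w_\nu$ are bounded in $L^p(I,H_1)$ for some $p>m$.*

Floer's equation on $H_0=L^2$ has weight $2$, so its energy is exactly critical. To treat this case, call $\mathcal A:\mathcal M\to\mathbb R$ an *action* for $\mathcal V$ if:

* **(A1)** For each $\varepsilon>0$ there is $\delta>0$ such that $\rho\|v\|_0\le\delta$ implies $|\mathcal A(x)-\mathcal A(y)|\le\varepsilon$.
* **(A2)** All flow lines satisfy $\int_a^be(w)^2ds\le C\bigl(\mathcal A(w(a))-\mathcal A(w(b))+b-a\bigr)$ for $a<b$.

For example, let $\mathcal M=H_1$ and let $\mathcal V$ be the negative gradient of $\mathcal A\in C^1(H_1)$ for a metric uniformly equivalent to $\|\cdot\|_0$. Then (E1) gives (A1) by integration along segments, and (2) gives (A2).

**Theorem 2.** *Let $\mathcal V$ be elliptic of weight $2$ and admit an action. Then every flow line defined near $B_R(s_0)$ satisfies*

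$$e(w(s_0))^2\le\frac CR\exp\Bigl(C\int_{B_R(s_0)}e(w)^2\,ds\Bigr).\tag{3}$$

*Hence every sequence of flow lines bounded in $L^2(I,H_1)$ has a subsequence converging on $I$. This applies in particular if the actions stay in a fixed compact interval.*

The next theorem compares these results with [AFS].

**Theorem 3.** *In (a)–(c), let $\mathcal V$ be an unregularized vector field in the sense of [AFS]. The axioms involving $H_2$ may be omitted.*

*(a) The restriction of $\mathcal V$ to any closed ball of $H_1$ is elliptic of weight $1$.*

*(b) Let $m\ge1$. Suppose that $\Phi^{\pm1}$ are uniformly bounded on $H_0$ and $H_1$, and that*

$$\|\mathcal V(x)\|_0\le Ce(x),\qquad\|D\Phi(x)\|\le Ce(x)^{m-1},\qquad\|\mathcal P(x)\|\le Ce(x)^m .$$

*Then $\mathcal V$ is elliptic of weight $m$ on $H_1$. This holds with $m=1$ if the bounds of [AFS] on $\Phi^{\pm1},D\Phi,\mathcal P$ do not depend on the radius of the ball.*

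*(c) If $\mathcal V$ is elementary, it is elliptic of every weight $m>0$.*

*(d) For each $m>0$ there is an unregularized vector field, elliptic of weight $m$, with flow lines that are bounded in $L^m(I,H_1)$ and have no subsequence converging on $I$.*

By (a), Theorem 1 contains [AFS, Theorem 2.4]. Under (b), the uniform bound is replaced by an $L^p$-bound with any $p>m$. Given (2), the case $m=1$ extends [AFS, Theorem 2.5] to non-trivial frames and to every $p>1$. For elementary fields, every $p>0$ suffices. By (d), the condition $p>m$ is sharp, and the action cannot be dropped from Theorem 2.

### 1.3 Closed symplectic manifolds

Let $(M,\omega)$ be a closed symplectic manifold embedded in $\mathbb R^d$. Put

$$H_0=L^2(S^1,\mathbb R^d),\qquad H_1=W^{1,2}(S^1,\mathbb R^d),\qquad\mathcal M=W^{1,2}(S^1,M).$$

Here $S^1=\mathbb R/\mathbb Z$, a dot denotes $\partial_t$, and $\|z\|_1=\|z\|_0+\|\dot z\|_0$.

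Extend $\omega$, and the orthogonal projections $\Pi(p)$ onto $T_pM$, smoothly and with compact support to $\mathbb R^d$. The extended form need not be closed. Let $\Pi_x$ be multiplication by $\Pi(x(t))$, and put $\Omega_x(\xi,\eta)=\int_{S^1}\omega_{x(t)}(\xi,\eta)\,dt$.

We consider the equation

$$\partial_su+\mathcal J(u)\,\partial_tu+\mathcal X(u)=0.\tag{4}$$

Here $\mathcal J(x)=\Pi_x\mathcal J(x)\Pi_x$ is a bounded operator on $H_0$, and $\mathcal X(x)=\Pi_x\mathcal X(x)\in H_0$. Both may depend on the whole loop $x$, and $\mathcal J(x)$ need not act pointwise. We assume, uniformly in $x,y\in\mathcal M$:

* **(J1)** $\|\mathcal J(x)\|+\|\mathcal X(x)\|_0\le C$, and $\Omega_x(\xi,\mathcal J(x)\xi)\ge c\|\xi\|_0^2$ whenever $\xi=\Pi_x\xi$.
* **(J2)** $\|\mathcal J(x)-\mathcal J(y)\|+\|\mathcal X(x)-\mathcal X(y)\|_0\le C\|x-y\|_\infty$.

Let $R_\theta z=z(\cdot+\theta)$. We call the data *smooth* if

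$$\mathcal J_\theta(x)=R_\theta\mathcal J(R_{-\theta}x)R_{-\theta},\qquad\mathcal X_\theta(x)=R_\theta\mathcal X(R_{-\theta}x)$$

extend to smooth maps from $S^1\times C^0(S^1,\mathbb R^d)$ to $\mathcal L(H_0)$ and $H_0$, each of whose derivatives is bounded.

**Theorem 4.** *Assume (J1) and (J2). Let $u_\nu$ be flow lines of (4) with $\sup_\nu\int_I\|\partial_su_\nu\|_0^2\,ds<\infty$.*

*(a) A subsequence converges outside a finite set $S\subset I$. For each $s_0\in S$ there is a spherical class $A\in H_2(M;\mathbb Z)$ with*

$$\lim_{\sigma\to0}\lim_{\nu\to\infty}\int_{B_\sigma(s_0)\times S^1}u_\nu^*\omega=\omega(A)>0 .$$

*(b) If $\omega$ vanishes on $\pi_2(M)$, then $S=\emptyset$ and all flow lines satisfy (3).*

*(c) If the data are smooth, then all flow lines are smooth and the convergence is in $C^\infty_{\rm loc}((I\setminus S)\times S^1)$. If moreover $\omega$ vanishes on $\pi_2(M)$, then solutions on $\mathbb R\times S^1$ of energy at most $E$ satisfy $\|u\|_{C^k(\mathbb R\times S^1)}\le C(k,E)$ for all $k$.*

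**Example: delay equations.** Write $\mathbf x(t)=(x(t),x(t-\tau_1),\dots,x(t-\tau_l))$. For tangent $\xi$ put

$$(\mathcal J(x)\xi)(t)=J(t,\mathbf x(t))\xi(t),\qquad \mathcal X(x)(t)=X\Bigl(t,\mathbf x(t),\int_{S^1}h(t',\mathbf x(t'))\,dt'\Bigr).$$

Here $J,X,h$ are smooth, $X$ is tangent to $M$ at $x(t)$, and $J$ is an $\omega$-tame complex structure on $T_{x(t)}M$. Conjugation by $R_\theta$ only shifts the explicit time arguments. After extending $J,X,h$ with compact support, one sees that the data are smooth and satisfy (J1) and (J2).

This includes $\mathcal X=-\mathcal JX_{\mathcal H}$, where $\mathcal H(x)=F(\int h(t,\mathbf x(t))\,dt)$ is a delayed Hamiltonian and $\Omega_x(\cdot,X_{\mathcal H})=d\mathcal H$. In that case the action decreases at the rate

$$\Omega_u(\partial_su,\partial_tu-X_{\mathcal H})\ge c\|\partial_su\|_0^2,$$

so action bounds give energy bounds. Thus Theorem 4(c) solves the problem of [AFS, Remark 2.6(ii)] for fixed delays, the kind considered there.

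**Example: non-local principal part.** Let $T$ be a bounded operator on $H_0$ that commutes with rotations, such as a time shift or the Hilbert transform. Put $T_x=1+\varepsilon\Pi_xT\Pi_x$. For small $\varepsilon$ we may replace the above $\mathcal J(x)$ by $T_x\mathcal J(x)T_x^{-1}$. This is an almost complex structure on the loop space, and the highest derivative in (4) now enters non-locally.

**Sources of the methods.** The $\varepsilon$-regularity scheme goes back to Sacks and Uhlenbeck [SU], and the point selection in Lemma 6 to Heinz and Schoen; see [MS, §4.3]. Lemma 7 is a relative of the Courant–Lebesgue lemma. Condition (E3) abstracts the integration by parts used in [AFS], and resembles the cone conditions of inertial manifold theory [MPS]. In §4 we use Ekeland's approach to inverse function theorems [E2].

## 2. Proof of Theorem 1

Constants in this section depend only on $K$ and $m$.

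**Lemma 5.** *Let $\Lambda\ge1$, $0<\tau\le\Lambda^{-m}$ and $B_\tau=B_\tau(s_0)$.*

*(i) If flow lines $x,y$ satisfy $e(x),e(y)\le2\Lambda$ on $B_{2\tau}$, then*

$$\int_{B_\tau}\|y-x\|_1^2\le C\tau^{-2}\int_{B_{2\tau}}\|y-x\|_0^2 .$$

*(ii) If a flow line $w$ satisfies $e(w)\le2\Lambda$ on $B_{3\tau}$, then*

$$\|w(b)-w(a)\|_1\le C\Lambda\sqrt{|b-a|/\tau}\qquad(a,b\in B_\tau).$$

*Proof.* (i) On $B_{2\tau}$ we have $r\le4^m\tau^{-1}\|v\|_0$. Choose a cutoff $0\le\beta\le1$ supported in $B_{2\tau}$, with $\beta=1$ on $B_\tau$ and $|\beta'|\le2/\tau$. Testing (E3) with $\beta^2$ and using (E2) gives

$$\int\beta^2\|v\|_1^2\le C\tau^{-1}\int\beta\|v\|_0\|v\|_1+C\tau^{-2}\int_{B_{2\tau}}\|v\|_0^2 .$$

Young's inequality gives (i).

(ii) For $0<h\le\tau$ put $D_hw=(w(\cdot+h)-w)/h$. By (E1), $\|D_hw\|_0\le2K\Lambda$ on $B_{2\tau}$. Applying (i) to $w$ and $w(\cdot+h)$ yields $\int_{B_\tau}\|D_hw\|_1^2\le C\Lambda^2/\tau$. As $h\to0$, the integral $\int_a^bD_hw$ tends to $w(b)-w(a)$ in $H_1$. Now use Cauchy–Schwarz. ∎

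**Lemma 6.** *There is $\hbar>0$ such that every flow line defined near $B_R(s_0)$ satisfies*

$$\int_{B_R(s_0)}e(w)^m<\hbar\quad\Longrightarrow\quad e(w(s_0))^m\le C/R .$$

*Proof.* Put $\psi(s)=R-|s-s_0|$, and let $s_*$ maximize $\psi\,e(w)^m$ on $B_R(s_0)$. Set $\Lambda=e(w(s_*))$, $\tau=\Lambda^{-m}$ and $\gamma=1-2^{-m}$.

Suppose that $3\tau\le\gamma\psi(s_*)$. On $B_{3\tau}(s_*)$ we then have $\psi\ge2^{-m}\psi(s_*)$, and hence $e(w)\le2\Lambda$. By Lemma 5(ii) there is a constant $c_*\in(0,1)$ with $e(w)\ge\Lambda/2$ on $B_{c_*\tau}(s_*)$. Therefore

$$\int_{B_R(s_0)}e(w)^m\ge2^{1-m}c_*=:\hbar,$$

contrary to the hypothesis. So $3\tau>\gamma\psi(s_*)$, and $Re(w(s_0))^m\le\psi(s_*)\Lambda^m<3/\gamma$. ∎

*Proof of Theorem 1.* Pass to a subsequence for which the measures $e(w_\nu)^mds$ converge vaguely to a measure $\mu$ on $I$. Let $S$ be the set of its atoms of mass at least $\hbar$. Then $\#S\le E/\hbar$, and the stated lower bound near $S$ holds.

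If $s_0\notin S$, then $\mu(B_{2R}(s_0))<\hbar$ for some $R$. Lemma 6 then bounds $e(w_\nu)$ on $B_R(s_0)$ for all large $\nu$. So on compact subsets of $I\setminus S$, the $w_\nu$ are bounded in $H_1$ and, by (E1), uniformly Lipschitz in $H_0$. By Arzelà–Ascoli, a subsequence converges in $C^0_{\rm loc}(I\setminus S,H_0)$.

By Lemma 5(i), this subsequence is Cauchy in $L^2_{\rm loc}(I\setminus S,H_1)$. By Lemma 5(ii), it is locally equicontinuous in $H_1$. It therefore converges locally uniformly in $H_1$, to a map $w$ with values in $\mathcal M$. Continuity of $\mathcal V$ gives $w_\nu'\to\mathcal V(w)$ locally uniformly in $H_0$. Thus $w$ is a solution and the convergence is as claimed.

If $p>m$, Hölder's inequality shows that an $L^p$-bound excludes atoms. ∎

## 3. Proof of Theorem 2

For a flow line $w$ and $a<b$, put

$$\Theta(a,b)=\bigl(e(w(a))+e(w(b))\bigr)\int_a^be(w)\,ds .$$

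By (E1) and $e\ge1$,

$$\bigl(e(w(a))+e(w(b))\bigr)\|w(b)-w(a)\|_0\le K\Theta(a,b),\qquad b-a\le\Theta(a,b).\tag{5}$$

**Lemma 7.** *Let $\mathcal V$ be elliptic of weight $2$. Suppose there is $\delta>0$ such that all flow lines satisfy*

$$\Theta(a,b)\le\delta\quad\Longrightarrow\quad\int_a^be(w)^2<\hbar.\tag{6}$$

*Then (3) holds.*

*Proof.* Let $E=\int_{B_R(s_0)}e(w)^2$ and $g(\sigma)=e(w(s_0-\sigma))+e(w(s_0+\sigma))$. Then

$$\Theta(s_0-\sigma,s_0+\sigma)=g(\sigma)\int_0^\sigma g.$$

Hardy's inequality states that $\|\sigma^{-1}\int_0^\sigma g\|_{L^2(0,R)}\le2\|g\|_{L^2(0,R)}$. With Cauchy–Schwarz it gives

$$\int_0^R\Theta(s_0-\sigma,s_0+\sigma)\,\frac{d\sigma}\sigma\le2\int_0^Rg^2\le4E .$$

The interval $[R\exp(-4E/\delta),R]$ has measure $4E/\delta$ for $d\sigma/\sigma$. It therefore contains some $\sigma$ with $\Theta(s_0-\sigma,s_0+\sigma)\le\delta$. By (6) and Lemma 6,

$$e(w(s_0))^2\le C/\sigma\le CR^{-1}\exp(4E/\delta).\qquad∎$$

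If $\mathcal V$ admits an action, then (5), (A1) and (A2) give (6), and hence (3). A sequence bounded in $L^2(I,H_1)$ is then locally bounded in $H_1$, so $S=\emptyset$ in Theorem 1. By (A2), action bounds imply $L^2(I,H_1)$-bounds. This proves Theorem 2. ∎

## 4. Proof of Theorem 3

Besides (1), we use the following parts of [AFS, Definitions 2.1 and 2.2].

* $\mathcal V$ is continuous and differentiable, and $D\mathcal V(x)h$ is jointly continuous.
* $\Phi(x)h$ is jointly continuous as a map $H_1\times H_j\to H_j$, for $j=0,1$.
* Its derivative in $x$, taken in $H_0$, is a jointly continuous family of bilinear maps $D\Phi(x):H_0\times H_0\to H_0$.
* On each $H_1$-ball, $D\Phi$ and $\mathcal P$ are bounded, and so are $\Phi^{\pm1}$ as operators on $H_0$ and on $H_1$.

We also use Ekeland's principle [E1]. If $\phi\ge0$ is continuous on a complete metric space, $x$ is a point and $\varepsilon>0$, then there is a point $z$ with

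$$\varepsilon\operatorname{dist}(z,x)\le\phi(x),\qquad\phi(z')\ge\phi(z)-\varepsilon\operatorname{dist}(z,z')\quad\text{for all }z'.$$

### Parts (a) and (b)

Fix $x,y\in\mathcal M$. On the ball $\{\|z\|_1\le3\rho\}$, the operators $\Phi^{\pm1}$ are bounded by $C$, and

$$\|\Phi(a)-\Phi(b)\|_{\mathcal L(H_0)}\le C\rho^{m-1}\|a-b\|_0,\qquad\|\mathcal P\|\le C\rho^m,\qquad\|\mathcal V\|_0\le C\rho.\tag{7}$$

In case (b) this follows from the hypotheses. In case (a) it holds with $m=1$, because $\rho$ is bounded. In case (a), and when the bounds do not depend on the radius, the bound on $\mathcal V$ comes from integrating (1). So (E1) holds in all cases.

All error terms below are measured in $H_0$ or $\mathcal L(H_0)$. For $a,b$ in the above ball, put

$$\Delta=\|b-a\|_0,\qquad\eta(a,b)=\int_0^1\Phi(a+\sigma(b-a))(b-a)\,d\sigma\in H_1 .$$

Using (7) and integrating (1) along the segment, we obtain

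$$\Phi(a)(b-a)=\eta(a,b)+O(\rho^{m-1}\Delta^2),\qquad\Phi(a)\bigl(\mathcal V(b)-\mathcal V(a)\bigr)=\mathcal F\eta(a,b)+O(\rho^m\Delta).\tag{8}$$

**Step 1.** We claim that

$$\|v\|_1\le C(\|W\|_0+r).\tag{9}$$

Let $L\ge1$ be a constant to be chosen. Put

$$\lambda=L\rho^m,\qquad|h|=\|h\|_1+\lambda\|h\|_0,\qquad\mathcal D=\{z\in H_1:|z-x|\le2\rho\}.$$

Then $\mathcal D$ lies in the above ball. Let $\Sigma$ be the sign of the diagonal operator $\mathcal F$. The operator $\mathcal F_\lambda=\mathcal F+\lambda\Sigma:H_1\to H_0$ is invertible, and $\|\mathcal F_\lambda h\|_0\ge|h|/2$. Define

$$G(z)=\Phi(x)\mathcal V(z)+\lambda\Sigma\Phi(x)z .$$

For $a,b\in\mathcal D$ we have $\rho^{m-1}\Delta\le4/L$. The operator $A=\Phi(x)\Phi(a)^{-1}$ satisfies $A^{\pm1}=1+O(1/L)$, so $\lambda A^{-1}\Sigma A=\lambda\Sigma+O(\rho^m)$. By (1) and (8), with constants independent of $L$,

$$DG(a)h=A\bigl(\mathcal F_\lambda\Phi(a)h+O(\rho^m\|h\|_0)\bigr),$$

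$$G(b)-G(a)=A\bigl(\mathcal F_\lambda\eta(a,b)+O(\rho^m\Delta)\bigr).$$

Now $\rho^m\|h\|_0\le|h|/L$. Also, (8) gives $\|\eta(a,b)\|_0\ge c\Delta$ for large $L$, so that $\|\mathcal F_\lambda\eta(a,b)\|_0\ge cL\rho^m\Delta$. We can therefore fix $L$, independently of $x$ and $y$, so that:

* $G$ is injective on $\mathcal D$;
* for $a\in\mathcal D$, the operator $DG(a)$ is invertible and $|h|\le C_1\|DG(a)h\|_0$.

Put $\phi(z)=\|G(z)-G(y)\|_0$. Then $\phi(x)\le C(\|W\|_0+r)$. Note that $\|v\|_1\le\rho$. If $y\notin\mathcal D$, then $Lr>\rho$ and (9) holds. It also holds if $C_1\phi(x)\ge\rho$.

In the remaining case, apply Ekeland's principle on $(\mathcal D,|\cdot|)$ with $\varepsilon=1/(2C_1)$. The resulting point satisfies $|z-x|\le2C_1\phi(x)<2\rho$, so it is interior. Let $h=DG(z)^{-1}(G(y)-G(z))$. Then $|h|\le C_1\phi(z)$, and as $\sigma\downarrow0$,

$$(1-\sigma)\phi(z)+o(\sigma)=\phi(z+\sigma h)\ge(1-\sigma/2)\phi(z).$$

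Hence $\phi(z)=0$, and $z=y$ by injectivity. Thus $\|v\|_1\le2C_1\phi(x)$, which proves (9).

**Step 2.** Let $\eta=\eta(x,y)$ and $Q_0=\frac12\langle\mathcal F\eta,\eta\rangle_0$. This function is continuous and satisfies (E2).

Along two flow lines, $\eta$ is continuous in $H_1$ and locally Lipschitz in $H_0$. Since $\|x'\|_0+\|y'\|_0\le C\rho$, (7) and (8) give, almost everywhere,

$$\eta'=\Phi(x)W+O(r)=\mathcal F\eta+O(r).$$

By symmetry of $\mathcal F$,

$$Q_0(s+h)-Q_0(s)=\tfrac12\bigl\langle\mathcal F(\eta(s+h)+\eta(s)),\,\eta(s+h)-\eta(s)\bigr\rangle_0 .$$

So $Q_0$ is locally Lipschitz in $s$. By (8) and (9),

$$Q_0'=\langle\mathcal F\eta,\eta'\rangle_0\ge\tfrac12\|\mathcal F\eta\|_0^2-Cr^2\ge c\|W\|_0^2-Cr^2\ge c\|v\|_1^2-Cr^2 .$$

A multiple of $Q_0$ therefore satisfies (E3).

### Part (c)

For $Q=\langle\mathcal Fv,v\rangle_0$ we have, along flow lines,

$$Q'=2\langle\mathcal Fv,W\rangle_0\ge\|v\|_1^2-\|W-\mathcal Fv\|_0^2.\tag{10}$$

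An elementary field satisfies $\|W-\mathcal Fv\|_0\le C\|v\|_0$. This gives (E1), and by (10) it gives (E3) for every $m>0$.

### Part (d)

Let $H_k$ consist of the sequences $x_n\in\mathbb R^2$ with $\|x\|_k^2=\sum n^{2k}|x_n|^2<\infty$. Let $(\mathcal Fx)_n=n\Sigma x_n$, where $\Sigma=\operatorname{diag}(1,-1)$.

Choose a smooth injective immersion $\gamma:\mathbb R\to\mathbb R^2\setminus\{0\}$ with $\gamma(s)=(\exp s,0)$ for $s\le-1$ and $\gamma(s)=(0,\exp(-s))$ for $s\ge1$. The field $\gamma'-\Sigma\gamma$ along $\gamma$ is supported on a compact arc. It therefore extends to some $N\in C_c^\infty(\mathbb R^2\setminus\{0\},\mathbb R^2)$. With $a_n=n^{1/m-1}$, put

$$\mathcal V(x)_n=n\Sigma x_n+na_nN(x_n/a_n).$$

This map is Lipschitz from $H_1$ to $H_0$. Its $n$-th nonlinear term vanishes unless $\|x\|_1\ge cn^{1/m}$. On each ball only finitely many nonlinear terms occur, so $\mathcal V$ is an unregularized vector field with trivial frame. The same observation gives $\|W-\mathcal Fv\|_0\le C\rho^m\|v\|_0$. By (10), $\mathcal V$ is elliptic of weight $m$.

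Let $w_n(s)$ have $n$-th component $a_n\gamma(ns)$ and all other components zero. It is a flow line, and

$$\int_{\mathbb R}\|w_n\|_1^m\,ds=\int_{\mathbb R}|\gamma|^m\,ds<\infty,\qquad\|w_n(0)\|_1=n^{1/m}|\gamma(0)|\to\infty .$$

Translating so that $0\in I$ proves (d). ∎

**Remark.** Convergence up to the ends of $I=(-T,T)$ fails even for $\mathcal V=\mathcal F$. The flow lines with single component $x_n=(n^{-1}\exp(n(s-T)),0)$ are bounded in $C^0(H_1)\cap C^1(H_0)$ and tend to zero locally. Their $C^0(I,H_1)$-norms all equal $1$.

## 5. Proof of Theorem 4(a) and (b)

Put $\mathcal V(x)=-\mathcal J(x)\dot x-\mathcal X(x)$. Conditions (J1) and (J2) give (E1). Since $\Omega_x(\mathcal V(x),\dot x)=\Omega_x(\dot x,\mathcal J(x)\dot x+\mathcal X(x))$ and $M$ is compact, (J1) also gives

$$e(x)^2\le C\bigl(\Omega_x(\mathcal V(x),\dot x)+C\bigr),\qquad e(x)\le C\bigl(\|\mathcal V(x)\|_0+1\bigr).\tag{11}$$

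We use the elementary inequalities

$$\|z\|_\infty\le\|z\|_1,\qquad\|z\|_\infty^2\le2\|z\|_0\|z\|_1.\tag{12}$$

**Lemma 8.** *Let $x$ be a flow line and $z\in W^{1,2}_{\rm loc}(I\times S^1,\mathbb R^d)$. Put $q=\frac12\Omega_x(z,\dot z)$ and*

$$\Gamma=\|z'+\mathcal J(x)\dot z\|_0+\|(1-\Pi_x)\dot z\|_0+e(x)\|z\|_\infty .$$

*Then $q'\ge c(\|z\|_1^2+\|z'\|_0^2)-C\Gamma^2$ in the sense of distributions.*

*Proof.* Differentiating and integrating by parts in $t$ gives

$$q'=\Omega_x(z',\dot z)+\frac12\int_{S^1}(D_{x'}\omega)_x(z,\dot z)\,dt-\frac12\int_{S^1}(D_{\dot x}\omega)_x(z,z')\,dt .$$

To justify this, mollify $x$ and $z$ in $s$. The mollifications converge locally in $C^0(H_1)\cap C^1(H_0)$ and in $L^2(H_1)\cap W^{1,2}(H_0)$, respectively. So $q$ and each term on the right converge in $L^1_{\rm loc}$.

Let $\xi=\Pi_x\dot z$. Then $\dot z=\xi+O(\Gamma)$ and $z'=-\mathcal J(x)\xi+O(\Gamma)$ in $H_0$. The two integrals are bounded by $Ce(x)\|z\|_\infty(\|\dot z\|_0+\|z'\|_0)$. Therefore

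$$q'\ge\Omega_x(\xi,\mathcal J(x)\xi)-C\Gamma\|\xi\|_0-C\Gamma^2\ge c\|\xi\|_0^2-C\Gamma^2 .$$

Finally, $\|z\|_1+\|z'\|_0\le C(\|\xi\|_0+\Gamma)$. ∎

**Lemma 9.** *$\mathcal V$ is elliptic of weight $2$.*

*Proof.* For flow lines $x,y$ we have

$$v'+\mathcal J(x)\dot v=(\mathcal J(x)-\mathcal J(y))\dot y+\mathcal X(x)-\mathcal X(y),\qquad(1-\Pi_x)\dot v=(\Pi_y-\Pi_x)\dot y .$$

For $z=v$, (J2) and (12) give $\Gamma^2\le C\rho^2\|v\|_\infty^2\le Cr\|v\|_1$, where $r=\rho^2\|v\|_0$. By Lemma 8 and Young's inequality, a multiple of $\Omega_x(v,\dot v)$ satisfies (E3). It is continuous and satisfies (E2). ∎

The next lemma replaces the usual construction of a bubble by rescaling.

**Lemma 10.** *There is $\delta_0>0$ with the following property. If a flow line $u$ has $\Theta=\Theta(a,b)\le\delta_0$, then there is a spherical class $A$ such that every closed $2$-form $\chi$ on $M$ satisfies*

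$$\Bigl|\int_{[a,b]\times S^1}u^*\chi-\chi(A)\Bigr|\le C\|\chi\|_\infty\Theta .$$

*Proof.* Put $x=u(a)$ and $y=u(b)$. By (5) and (12), $\|v\|_\infty^2\le C\Theta$. For small $\delta_0$ we can thus define

$$\bar u(\sigma,t)=\pi\bigl(x(t)+\sigma v(t)\bigr),\qquad0\le\sigma\le1,$$

where $\pi$ is the nearest point projection onto $M$. By (5),

$$\Bigl|\int\bar u^*\chi\Bigr|\le C\|\chi\|_\infty\int_{S^1}|v|(|\dot x|+|\dot y|)\,dt\le C\|\chi\|_\infty\Theta .$$

Glue $u|_{[a,b]\times S^1}$ to the reverse of $\bar u$. This gives a continuous $W^{1,2}$-map $f:T^2\to M$. Let $A$ be its homology class. Mollifying and projecting approximates $f$ by smooth maps, uniformly and in $W^{1,2}$. Hence $\int f^*\chi=\chi(A)$, which gives the estimate.

It remains to show that $A$ is spherical. By Fubini's theorem there is $t_0$ such that the path $u(\cdot,t_0)$ has length at most $\int_a^b\|u'\|_0\le C\Theta$. So $f$ maps the circle $\{t=t_0\}$ into a ball of radius $C\sqrt{\delta_0}$. For small $\delta_0$ this loop is contractible, and we may homotope $f$ to be constant on the circle. Cutting the torus along the circle and collapsing each boundary component gives a sphere in the class $A$. ∎

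*Proof of Theorem 4(a).* By (11), $\int_Ie(u_\nu)^2\le E$ for some $E$. Theorem 1 gives a subsequence, a finite set $S$ and a limit $u$. By Fatou's lemma, $e(u)\in L^2(I)$.

Fix $s_0\in S$, and choose $B_R(s_0)\subset I$ containing no other point of $S$. Put $\mathfrak a_\nu(\sigma)=\int_{B_\sigma(s_0)\times S^1}u_\nu^*\omega$, and pass to a subsequence for which $\mathfrak a_\nu(R)$ converges. Convergence off $S$ shows that $\mathfrak a(\sigma)=\lim_\nu\mathfrak a_\nu(\sigma)$ exists for $0<\sigma\le R$. Since $u^*\omega$ is integrable, $\mathfrak a(0+)$ exists too. By (11) and the lower bound in Theorem 1, $\mathfrak a(0+)\ge c\hbar>0$.

The function $g(\sigma)=e(u(s_0-\sigma))+e(u(s_0+\sigma))$ is square integrable. So there are $\sigma_k\to0$ with $\sigma_kg(\sigma_k)^2\to0$. By Cauchy–Schwarz,

$$\limsup_{\nu\to\infty}\Theta_{u_\nu}(s_0-\sigma_k,s_0+\sigma_k)\le g(\sigma_k)\sqrt{2\sigma_kE}\longrightarrow0 .$$

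Apply Lemma 10 to $u_{\nu_k}$ on $B_{\sigma_k}(s_0)$, with $\nu_k$ sufficiently large. We obtain spherical classes $A_k$ with $\omega(A_k)\to\mathfrak a(0+)$ and

$$|\chi(A_k)|\le C\|\chi\|_\infty(E+1)$$

for every closed $\chi$. The $A_k$ thus lie in a bounded, hence finite, subset of the lattice $H_2(M;\mathbb Z)/\text{torsion}$. Therefore $\mathfrak a(0+)=\omega(A_k)$ for large $k$. ∎

*Proof of Theorem 4(b).* By (a), $S=\emptyset$. If $\Theta(a,b)\le\delta_0$, then (11), Lemma 10 and (5) give

$$\int_a^be(u)^2\le C\int_{[a,b]\times S^1}u^*\omega+C(b-a)\le C\,\Theta(a,b).$$

So (6) holds for small $\delta$, and Lemma 7 gives (3). ∎

## 6. Proof of Theorem 4(c)

**Lemma 11.** *Let the data be smooth, and let $u$ be a flow line with $e(u)\le\Lambda$ on $I$. For every $k\ge1$ and $I'\Subset I$, the norm $\|u\|_{W^{k,2}(I'\times S^1)}$ is bounded in terms of $k,\Lambda,I',I$ and the data.*

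*Proof.* The case $k=1$ follows from (E1). Assume the claim for $k$, and put

$$N_j(s)=1+\sum_{|\alpha|\le j}\|\partial^\alpha u(s)\|_0,$$

where $\partial^\alpha$ denotes derivatives in $(s,t)$. After shrinking $I$, we have a bound for $N_k$ in $L^2$. We also have bounds for $N_{k-1}$ and $N_1$ in $L^\infty$, by the embedding $W^{1,2}(I,H_0)\subset C^0(\bar I,H_0)$ and by (E1).

*Differentiating the equation.* The map $U(s,\theta)=R_\theta u(s)$ satisfies $\partial^\alpha U=R_\theta\partial^\alpha u$ and

$$\partial_sU+\mathcal J_\theta(U)\partial_\theta U+\mathcal X_\theta(U)=0,\qquad(1-\Pi_U)\partial_\theta U=0 .$$

Apply $\partial^\alpha$ with $|\alpha|=k-1$ to both equations. Apart from $\partial_s\partial^\alpha U$, every term has the form

$$\mathcal B(\theta,U)[\partial^{\alpha_1}U,\dots,\partial^{\alpha_j}U]\,\partial^\gamma\partial_\theta U,\qquad|\alpha_i|\ge1,\quad|\gamma|+\sum_i|\alpha_i|\le k-1,\tag{13}$$

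possibly without the last factor. Here $\mathcal B$ is a bounded Lipschitz family of multilinear maps. The bracketed factors are measured in $C^0$ and the last factor in $H_0$.

Call $|\alpha_i|$ and $|\gamma|$ the *orders* of the factors. By (12), factors of order at most $k-2$ are bounded, and so is $\partial_\theta U$. A factor of order $k-1$ is bounded by $N_k$. If such a factor occurs, the only other possible factor is $\partial_\theta U$.

This also justifies the chain rule. When $u$ is mollified, the bounded factors converge locally uniformly and the remaining factor converges in $L^2_{\rm loc}$. By continuity in $\theta$, the differentiated equations hold for almost every $s$ and all $\theta$.

*Difference quotients.* Let $D_h$ be a difference quotient in either variable, and let $z_\alpha=D_h\partial^\alpha u$. On a slightly smaller interval, put

$$Z=1+\sum_{|\alpha|\le k-1}\|z_\alpha\|_0,\qquad Y=1+\sum_{|\alpha|\le k}\|z_\alpha\|_0,\qquad N=N_k+N_k(\cdot+h).$$

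Then $\int Z^2+\int N^2\le C$, uniformly for small $h$. For fixed $h$ we have $Y\in L^2$ and $|Z'|\le Y$.

Apply $D_h$ to the differentiated equations at $\theta=0$, and expand (13) by the discrete product rule. There are four cases.

1. $D_h$ falls on a last factor of order $k-1$. Leaving the coefficient unshifted, we get the principal terms $\mathcal J(u)\dot z_\alpha$ and $(1-\Pi_u)\dot z_\alpha$.
2. $D_h$ falls on a bracketed factor of order $k-1$. By (12), the result is $O(\sqrt{ZY})$.
3. $D_h$ falls on a factor of order at most $k-2$. The result is $O(NZ)$.
4. $D_h$ falls on $\mathcal B$, which contributes $O(1+\|D_hu\|_\infty)$. The result is $O(NZ)$ if $k\ge2$, and $O(\sqrt{ZY})$ if $k=1$.

Also $e(u)\|z_\alpha\|_\infty\le C\sqrt{ZY}$ for $|\alpha|=k-1$. So Lemma 8 applies to each such $z_\alpha$ with $\Gamma^2\le C(ZY+N^2Z^2)$.

Let $q=\frac12\sum_{|\alpha|=k-1}\Omega_u(z_\alpha,\dot z_\alpha)$. Note that $Y\le Z+\sum_{|\alpha|=k-1}(\|\dot z_\alpha\|_0+\|z_\alpha'\|_0)$. Summing over $\alpha$ and using Young's inequality, we obtain

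$$q'\ge cY^2-CN^2Z^2,\qquad|q|\le CZY.\tag{14}$$

*Closing the estimate.* Fix a cutoff $\beta$ equal to $1$ on $I'$, and put $\mathcal E=\int\beta^2Y^2<\infty$. Then

$$\sup\beta^2Z^2\le\int|(\beta^2Z^2)'|\le C(1+\sqrt{\mathcal E}).$$

Testing (14) with $\beta^2$ gives

$$c\,\mathcal E\le C\int\beta ZY+C\sup(\beta^2Z^2)\int N^2\le C(1+\sqrt{\mathcal E}).$$

So $\mathcal E$ is bounded independently of $h$. This is the required $W^{k+1,2}$-bound. ∎

Lemma 11 and the Sobolev embedding theorem show that flow lines are smooth. They also give local bounds on all derivatives of the $u_\nu$ off $S$, so the convergence is in $C^\infty_{\rm loc}$.

Finally, suppose that $\omega$ vanishes on $\pi_2(M)$ and that $u$ has energy at most $E$ on $\mathbb R\times S^1$. Then (11) and (3) with $R=1$ bound $e(u)$ on all of $\mathbb R$. Applying Lemma 11 to the translates of $u$ gives the uniform $C^k$-bounds. This completes the proof of Theorem 4. ∎
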